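\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\tr}{tr}

\title[The length spectrum metric]{On the completeness of the length spectrum
metric for surfaces of infinite topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Alessandrini, Liu,
Papadopoulos and Su that every length spectrum Teichm\"uller space of a surface
of infinite topological type is complete. The proof rests on writing the
holonomy of a simple closed curve as a product of $2\times2$ matrices with
nonnegative entries.
\end{abstract}

\maketitle

\noindent AMS Mathematics Subject Classification: 32G15; 30F60.
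\medskip

\noindent Keywords: Length spectrum metric, infinite-type surface,
Fenchel-Nielsen parameters, holonomy.

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of
\cite{ALPS}.

Throughout, $S$ is a connected oriented surface assembled from countably many
pairs of pants, each hole of which is a boundary curve or a puncture. A
hyperbolic structure $H_0$ on $S$ determines a \emph{length spectrum
Teichm\"uller space} $\mathcal T_{ls}(H_0)$. Its points are the hyperbolic
structures that distort the lengths of the simple closed geodesics of $H_0$ by a
bounded factor, and its metric $d_{ls}$ measures this distortion (see
Definition~\ref{def:ls} below).

Shiga \cite{Shiga} studied $d_{ls}$ on the quasiconformal Teichm\"uller space,
which is a subset of $\mathcal T_{ls}(H_0)$, and found that it can be incomplete
there. Liu and Papadopoulos \cite[Question 2.22]{LP} asked when the whole space
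$\mathcal T_{ls}(H_0)$ is complete. Alessandrini, Liu, Papadopoulos and Su
\cite{ALPS} showed that it always is. Later, for surfaces whose pants curves
have lengths bounded above, \v{S}ari\'c \cite{Saric} obtained a locally
bi-Lipschitz homeomorphism between this space and $\ell^\infty$.

In \cite{ALPS}, the limit of a Cauchy sequence is built from Fenchel-Nielsen
parameters, and we keep this plan. It involves two difficulties. The first is to
control the twists. In \cite{ALPS}, their absolute values are recovered from
Okai's formulae \cite{Okai} for the one-holed torus and the four-holed sphere,
and their signs from a second family of curves. The other difficulty is to pass
from convergence of the parameters to convergence of all lengths. This is done
there with quasiconformal maps, through the theorem of \cite{ALPSS} comparing the
Fenchel-Nielsen and Teichm\"uller distances, followed by Wolpert's inequality.

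We show below that one trace identity (Lemma~\ref{lem:trace}) removes both
difficulties. Its terms are positive, which bounds the twists, and they are
continuous, which makes the lengths converge. A bound on the twists is enough,
because a subsequence suffices to identify the limit. Completeness
(Theorem~\ref{th:complete}) follows with no use of Okai's formulae, of
quasiconformal maps, or of the corresponding result for surfaces of finite type.

Computing a holonomy along a right-angled path is a classical device. It is used
for instance by Anantharaman and Monk \cite{AM}, and by Le Guilloux \cite{LG},
who also exploits the nonnegativity of the matrices. The growth of length under
twisting is classical as well; see \cite[Expos\'e 7]{FLP} and
\cite[\S3.3]{Buser}. Our contribution is only the resulting proof of
completeness.

\section{The length spectrum Teichm\"uller space}

Fix a pair of pants decomposition $\mathcal P=\{C_i\}_{i\in I}$ of $S$. It is
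countable and locally finite, and it includes the boundary curves of $S$. As in
\cite{ALPS}, hyperbolic structures are understood to be \emph{Nielsen-convex}.
This amounts to saying that they are glued from hyperbolic pairs of pants with
geodesic boundary and cusps, and after an isotopy the gluing curves may be taken
to be the $C_i$ \cite[Theorem 4.5]{ALPSS}. We always use such representatives.
We assume no bound on the lengths of the $C_i$, and the surface itself need not
be metrically complete.

Let $\mathcal S$ consist of the homotopy classes of simple closed curves that
bound neither a disk nor a once-punctured disk; boundary curves are included. We
write $l_H(\gamma)$ for the length of the $H$-geodesic in the class $\gamma$, and
we set
\[
d_{ls}(H,H')=\frac12\sup_{\gamma\in\mathcal S}
\left|\log\frac{l_H(\gamma)}{l_{H'}(\gamma)}\right|.
\]

\begin{definition}\label{def:ls}
The space $\mathcal T_{ls}(H_0)$ consists of the hyperbolic structures $H$ with
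$d_{ls}(H_0,H)<\infty$, taken up to isometries homotopic to the identity. It
carries the metric $d_{ls}$.
\end{definition}

\section{The Fenchel-Nielsen parameters}\label{s:FN}

We recall the usual construction (see \cite[\S4.6]{Thurston} or
\cite[Chapter 3]{Buser}) in the form we need. The \emph{length parameters} of $H$
are the numbers $l_i=l_H(C_i)$. By a \emph{continuous function of $l=(l_i)$} we
mean a continuous function of finitely many of these positive numbers.

An \emph{arc} is a path in one of the pairs of pants $P$, with endpoints on
$\partial P$, which is not homotopic into $\partial P$ relative to its endpoints.
A lift of an arc joins two distinct boundary lines of the universal cover
$\widetilde P\subset\mathbb H^2$. We call their common perpendicular the
\emph{perpendicular} of the arc. Now $\widetilde P$ is tiled by the reflected
copies of a right-angled hexagon (with an ideal vertex in place of a side for
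each cusp), which is determined by the boundary lengths of $P$ and varies
continuously with them. The boundary lines and their common perpendiculars
therefore vary continuously too. Thus:
\begin{itemize}
\item[$(*)$] The length of a perpendicular is a positive continuous function of
$l$. The signed distance between the feet of two perpendiculars on one boundary
line of $\widetilde P$ is a continuous function of $l$.
\end{itemize}

Suppose that an arc $a$ ends at a point of an interior curve $C_i$, and that an
arc $b$ leaves this point on the other side. Lift the path $ab$ to the universal
cover of $S$. The two perpendiculars each have a foot on the lift of $C_i$ where
the arcs meet. Let $s_H(a,b)$ be the signed distance from the first foot to the
second, counted positively towards the left as one crosses from $a$ to $b$. For
each interior $C_i$ we fix one such pair $(a_i,b_i)$. The \emph{twist parameter}
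is $t_i=s_H(a_i,b_i)$.

Every family of numbers $l_i>0$, $t_i\in\mathbb R$ comes from a hyperbolic
structure on $S$: glue pairs of pants with the given boundary lengths, and slide
along each interior $C_i$ until its twist has the given value. The slides take
place in disjoint annuli and are independent of each other.

For any other pair $(a,b)$ at $C_i$, we have
\begin{equation}\label{eq:shift}
s_H(a,b)=t_i+c(l),
\end{equation}
where $c$ is a continuous function of $l$ depending on the pair. Indeed,
reversing the path $ab$ exchanges the two feet and also exchanges left and right,
so it preserves $s_H$. We may thus lift $ab$ and $a_ib_i$ so that they cross the
same line in the same direction. Then $s_H(a,b)-t_i$ is the signed distance from
the foot of $a$ to that of $a_i$, plus the signed distance from the foot of $b_i$
to that of $b$, and $(*)$ applies to both.

\section{Completeness of the length spectrum Teichm\"uller space}

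For real numbers $s$ and $d$, put
\[
A(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
B(d)=\begin{pmatrix}\cosh(d/2)&\sinh(d/2)\\ \sinh(d/2)&\cosh(d/2)\end{pmatrix}.
\]

Let $\gamma\in\mathcal S$ be a class not in $\mathcal P$. Since no simple closed
geodesic lies in the interior of a pair of pants, $\mathcal P$ cuts the
$H_0$-geodesic of $\gamma$ into consecutive arcs $\gamma_1,\dots,\gamma_m$, with
$m\ge1$ and indices taken modulo $m$. We keep these paths fixed. Let $C_{i_k}$ be
the curve on which $\gamma_k$ begins. For a structure $H$ with parameters
$(l,t)$, let $d_k$ be the length of the perpendicular of $\gamma_k$, and let
$s_k=s_H(\gamma_{k-1},\gamma_k)$. By $(*)$ and \eqref{eq:shift},
\begin{equation}\label{eq:ds}
d_k=d_k(l)>0,\qquad s_k=t_{i_k}+c_k(l),
\end{equation}
where $d_k$ and $c_k$ are continuous functions of $l$.

\begin{lemma}\label{lem:trace}
With this notation,
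\[
2\cosh\frac{l_H(\gamma)}2=\tr\bigl(A(s_1)B(d_1)\cdots A(s_m)B(d_m)\bigr)
\ \ge\ \prod_{k=1}^m e^{|s_k|/2}\sinh\frac{d_k}2 .
\]
\end{lemma}

\begin{proof}
The curve $\gamma$ is homotopic to the closed path which, for $k=1,\dots,m$, runs
a signed distance $s_k$ along $C_{i_k}$ and then follows the perpendicular of
$\gamma_k$. Develop this path in the upper half-plane. Carry along it the unit
vector that points forward on the perpendiculars and stays normal to the curves
$C_{i_k}$. The vector moves alternately a distance $s_k$ to its left and a
distance $d_k$ forward.

We may assume that it starts as the unit vector $v$ at $\sqrt{-1}$ pointing in
the positive real direction. The isometry $A(s)$ translates along the imaginary
axis and moves $v$ to its left by $s$. The isometry $B(d)$ translates along the
unit circle and moves $v$ forward by $d$. Hence, for any
$g\in\mathrm{PSL}_2(\mathbb R)$, the two moves take $gv$ to $gA(s)v$ and to
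$gB(d)v$. The final vector is therefore $Mv$, where
$M=A(s_1)B(d_1)\cdots A(s_m)B(d_m)$. So $M$ is the holonomy of $\gamma$, and
$|\tr M|=2\cosh(l_H(\gamma)/2)$.

Expand $\tr M$ in the entries of the factors. There is one term for each choice
of a diagonal entry in every $A(s_k)$, and it is the product of these entries and
of one entry of every $B(d_k)$. All entries of $B(d_k)$ are at least
$\sinh(d_k/2)>0$, so all terms are positive. The term that chooses $e^{|s_k|/2}$
for every $k$ gives the inequality.
\end{proof}

\begin{theorem}[Alessandrini, Liu, Papadopoulos and Su]\label{th:complete}
Let $H_0$ be an arbitrary hyperbolic structure on $S$. Then every Cauchy sequence
in $(\mathcal T_{ls}(H_0),d_{ls})$ converges.
\end{theorem}

\begin{proof}
Let $(H_n)_{n\ge1}$ be a Cauchy sequence. The bounded functions
$\log(l_{H_n}/l_{H_0})$ on $\mathcal S$ are then Cauchy for the supremum norm. So
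they converge uniformly to a bounded function, which we write as
$\log(\lambda/l_{H_0})$ with $\lambda:\mathcal S\to(0,\infty)$. It suffices to
find a hyperbolic structure $H$ with $l_H=\lambda$: boundedness then gives
$H\in\mathcal T_{ls}(H_0)$, and uniform convergence gives $d_{ls}(H_n,H)\to0$.

Let $(l^n,t^n)$ be the parameters of $H_n$. For each $i$ we have
$l^n_i\to l_i:=\lambda(C_i)>0$. Given an interior curve $C_i$, choose
$\gamma\in\mathcal S$ that cannot be made disjoint from it, and apply the
inequality of Lemma~\ref{lem:trace} to $H_n$. The left side converges, and each
$d_k(l^n)$ tends to $d_k(l)>0$. Hence each $s_k=t^n_{i_k}+c_k(l^n)$ is bounded in
$n$. Since $c_k(l^n)$ converges and $i$ is one of the $i_k$, the sequence
$(t_i^n)_n$ is bounded.

As $I$ is countable, there is a diagonal subsequence along which every $t^n_i$
has a limit $t_i$. Let $H$ be a structure with parameters $(l,t)$. Along this
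subsequence, $l_{H_n}(\gamma)\to l_H(\gamma)$ for every $\gamma\in\mathcal S$.
This is clear for the curves of $\mathcal P$, and for the others it follows from
\eqref{eq:ds} and the equality in Lemma~\ref{lem:trace}. Thus $l_H=\lambda$.
\end{proof}

\begin{remarks}
1) The construction of $H$ used only the pointwise convergence of $l_{H_n}$ to a
positive function. So the length functions of hyperbolic structures on $S$ form a
sequentially closed subset of $(0,\infty)^{\mathcal S}$ for the product topology.

2) Nothing in the argument requires $I$ to be infinite. It therefore also gives
the completeness of $d_{ls}$ for surfaces of finite type, which is
\cite[Theorem 2.25]{LP}.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{ALPS} D. Alessandrini, L. Liu, A. Papadopoulos and W. Su,
\emph{On various Teichm\"uller spaces of a surface of infinite topological type},
Proc. Amer. Math. Soc. 140 (2012), 561--574.

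\bibitem{ALPSS} D. Alessandrini, L. Liu, A. Papadopoulos, W. Su and Z. Sun,
\emph{On Fenchel-Nielsen coordinates on Teichm\"uller spaces of surfaces of
infinite type}, Ann. Acad. Sci. Fenn. Math. 36 (2011), 621--659.

\bibitem{AM} N. Anantharaman and L. Monk,
\emph{Friedman-Ramanujan functions in random hyperbolic geometry and application
to spectral gaps II}, arXiv:2502.12268.

\bibitem{Buser} P. Buser,
\emph{Geometry and spectra of compact Riemann surfaces},
Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru,
\emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{LG} V. Le Guilloux,
\emph{Integrals of general geometric random variables on the moduli space of
hyperbolic surfaces}, arXiv:2605.23626.

\bibitem{LP} L. Liu and A. Papadopoulos,
\emph{Some metrics on Teichm\"uller spaces of surfaces of infinite type},
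Trans. Amer. Math. Soc. 363 (2011), 4109--4134.

\bibitem{Okai} T. Okai,
\emph{Effects of a change of pants decompositions on their Fenchel-Nielsen
coordinates}, Kobe J. Math. 10 (1993), 215--223.

\bibitem{Saric} D. \v{S}ari\'c,
\emph{Fenchel-Nielsen coordinates on upper bounded pants decompositions},
arXiv:1209.5819.

\bibitem{Shiga} H. Shiga,
\emph{On a distance defined by the length spectrum on Teichm\"uller space},
Ann. Acad. Sci. Fenn. Math. 28 (2003), 315--326.

\bibitem{Thurston} W. P. Thurston,
\emph{Three-dimensional geometry and topology, Vol. 1},
Princeton University Press, 1997.

\end{thebibliography}

\end{document}
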